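\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact nonlinear Turing threshold in FitzHugh--Nagumo dynamics with superdiffusive transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear dynamics of a one-dimensional FitzHugh--Nagumo system in which activator and inhibitor diffuse with different fractional orders. Its linear Turing threshold $d_c$ was recently computed by Rizzo, Gambino, Sciacca and Sammartino.

On an explicit open set of kinetic parameters, we prove that $d_c$ is also the exact nonlinear threshold. For $d\le d_c$, every spatially periodic solution, of any amplitude and period, converges to the homogeneous state. For every $d>d_c$, a stationary pattern exists. Neither odd symmetry nor a variational structure is required. For the standard kinetics, the admissible asymmetry is optimal up to a universal factor.

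We also examine the numerical observation that superdiffusion favors subcriticality. For the standard kinetics we prove it when the order of the inhibitor is lowered, and when both orders are lowered in proportion. It can fail when only the order of the activator is lowered and, for the generalized kinetics, even when the orders are equal.
\end{abstract}

\section{Introduction}

This work asks whether the Turing threshold of a FitzHugh--Nagumo (FHN) system with fractional diffusion governs solutions of arbitrary amplitude, and how the answer depends on the two diffusion orders.

The FHN equations \cite{F,NAY} originated as a model of nerve excitation and now serve as a standard activator--inhibitor system. When the species move by L\'evy flights, their Laplacians are replaced by fractional powers \cite{MK}. A lower order corresponds to more frequent long jumps.

\subsection{Linear and nonlinear thresholds}

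Linearization gives a critical diffusion ratio $d_c$, below which small perturbations of the homogeneous state decay. It does not exclude patterns or oscillations of finite amplitude below $d_c$. A supercritical amplitude equation does not exclude them either, since it describes only a neighborhood of the bifurcation point.

The obstacle to a global result is the quadratic part of the reaction. At $d=d_c$ there is no spectral gap with which to absorb it, and the number of almost neutral modes grows with the domain. We overcome this with an inequality, uniform in the domain size, which expresses the fact that three wavenumbers close to $\pm k_c$ cannot sum to zero.

\subsection{Superdiffusion and global stability in reaction--diffusion systems}

Golovin \emph{et al.} \cite{GMV} carried out a linear and weakly nonlinear analysis of the superdiffusive Brusselator, and Khudhair \emph{et al.} \cite{KZF} studied the Schnakenberg model. The work closest to ours is that of Rizzo \emph{et al.} \cite{RGSS}. For the system considered here, they computed $d_c$ and the critical wavenumber $k_c$, and showed that $d_c$ involves the orders only through their ratio. They noted that this theorem does not by itself produce patterns. From numerical evaluations of a Landau coefficient, they concluded that superdiffusion of either species favors subcriticality.

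For classical diffusion, the FHN system with odd nonlinearity was studied by Rothe and de Mottoni \cite{RdM} and by Lazer and McKenna \cite{LM}. The standard kinetics has a skew-gradient structure, which yields Lyapunov functionals and stable energy minimizers under conditions on the time scales \cite{Y,O,CJM}. Such functionals go back to Brayton and Moser \cite{BM}. Abdelmalek \emph{et al.} \cite{ABK} proved global stability for a class of systems containing FHN, under a sign condition that excludes self-activation at the equilibrium, and hence Turing instability. For the phase-field-crystal and Ohta--Kawasaki energies on a fixed torus, Ignat and Zorgati \cite{IZ} characterized global minimality of the uniform state through an optimal constant.

We know of no earlier proof of global attraction up to $d_c$, for all domain sizes at once, for FHN kinetics with quadratic terms, even with classical diffusion.

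\subsection{Outline and main results}

Our main result, Theorem~\ref{th:main}, gives an explicit condition under which the homogeneous state attracts all periodic solutions for every $d\le d_c$. Theorem~\ref{th:exist} shows that, throughout the monostable regime, a stationary pattern exists as soon as one admissible mode is unstable. Together they turn the linear criterion of \cite{RGSS} into a necessary and sufficient condition for pattern formation.

For the standard kinetics, Theorem~\ref{th:S} gives a sufficient and a necessary bound on the asymmetry in terms of one variational constant. The two bounds differ by a factor $\sqrt{9/8}$. Theorem~\ref{th:orders} and Proposition~\ref{pr:beta} describe when superdiffusion promotes subcriticality and when it does not.

Section~\ref{s:model} presents the model, and Section~\ref{s:lin} collects estimates on its linear part. Section~\ref{s:glob} contains the global analysis. Section~\ref{s:eff} treats the dependence on the orders, and Section~\ref{s:con} lists open questions.

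\section{The fractional FHN model}\label{s:model}

Let $\Lambda^s$ be the Fourier multiplier $|k|^s$. The model of \cite{RGSS} is
\begin{equation}\label{sys}
\begin{aligned}
u_t&=\Gamma\big(u(1-u^2)-(1-\beta u)v\big)-\Lambda^{\alpha_1}u,\\
v_t&=\Gamma\eps(\gamma u-v-a)-d\Lambda^{\alpha_2}v,
\end{aligned}
\end{equation}
with $\Gamma,\eps,\gamma,d>0$, $a\in\mathbb R$ and $0\le\beta<1$. The standard kinetics is the case $\beta=0$. We allow $0<\alpha_i\le2$, whereas \cite{RGSS} takes $1<\alpha_i\le2$. Solutions are real and have an arbitrary period $\ell$ in $x\in\mathbb R$. We write $\av f$ for the mean over a period, $\av{f_1,f_2}=\av{f_1f_2}$ and $\|f\|^2=\av{f^2}$.

We always assume the monostable regime of \cite[Theorem 2]{RGSS}: there is exactly one constant equilibrium $E^*=(u^*,v^*)$, and
\begin{equation}\label{mono}
0<h<\min(\eps,g),\qquad h:=1+\beta v^*-3u^{*2},\quad g:=\gamma(1-\beta u^*).
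\end{equation}
Here $h$ is the quantity $\eps_H$ of \cite{RGSS}. Set
\[
b=3u^*,\quad \mu=\frac{\beta}{1-\beta u^*},\quad c=\eps g,\quad
\chi=\frac{h(g-h)}{g},\quad W=|b|+\mu g+\sqrt{2g}.
\]
In the variables $w=u-u^*$ and $z=(1-\beta u^*)(v-v^*)$, with $\Gamma t$ as the new time, \eqref{sys} becomes
\begin{equation}\label{wz}
w_t=(h-A)w-z-bw^2+\mu wz-w^3,\qquad z_t=cw-Bz,
\end{equation}
where $A=\Gamma^{-1}\Lambda^{\alpha_1}\ge0$ and $B=\eps+d\Gamma^{-1}\Lambda^{\alpha_2}\ge\eps$. We identify multipliers with their symbols and define
\[
K=cB^{-1},\qquad m=A-h+K,\qquad Q=b-\mu K .
\]
The operators $K/g$ and $(1+A)^{-1}$ are convolutions with probability densities. Steady states are the pairs $(w,Kw)$ with
\begin{equation}\label{stat}
mw+N(w)=0,\qquad N(w):=w\,Qw+w^3 .
\end{equation}

The following bound is a version of the contracting rectangles of \cite{RS}.

\begin{proposition}[Absorbing set]\label{pr:abs}
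Continuous periodic data give a unique global solution of \eqref{wz}. For $t\ge1$ it is bounded in every $H^j$, uniformly for bounded data. Moreover,
\begin{equation}\label{box}
|w|\le W,\qquad |z|\le gW
\end{equation}
for all large $t$, and for all $t$ if this holds initially.
\end{proposition}

\begin{proof}
Local existence, continuous dependence and smoothing follow from Duhamel's formula, since $H^s\cap L^\infty$ is an algebra. It therefore suffices to bound $X=\|w\|_\infty$ and $Y=\|z\|_\infty$. Since $\Lambda^{\alpha_i}f\ge0$ at a maximum of $f$, the pair $(X,Y)$ is a subsolution of the cooperative system
\[
X'=hX+|b|X^2+(1+\mu X)Y-X^3,\qquad Y'=\eps(gX-Y).
\]
On the line $Y=gX$ this vector field equals $(\varphi(X),0)$, where
\begin{equation}\label{phi}
\varphi(X)=X\big(h+g+(|b|+\mu g)X-X^2\big)<0\qquad\text{for }X\ge W.
\end{equation}
Hence the orbit starting at $(X_0,gX_0)$, with $X_0\ge W$, is nonincreasing and tends to an equilibrium $(X_\infty,gX_\infty)$ with $X_\infty<W$. The claim follows by comparison.
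\end{proof}

\section{Linear stability analysis}\label{s:lin}

\subsection{The critical symbol}

We first recall the threshold of \cite{RGSS} in a convenient form. On the mode $k$, the linear part of \eqref{wz} has negative trace and determinant $B(k)m(k)$. The mode is thus unstable exactly when $m(k)<0$, that is, when
\[
A(k)<h\quad\text{and}\quad d>\Gamma\eps\,\frac{g-h+A(k)}{(h-A(k))\,|k|^{\alpha_2}} .
\]
The logarithm of the last expression is strictly convex in $\log|k|$ and diverges at both ends of its domain. Its minimum $d_c$ is therefore attained at a single $k_c>0$. For $d>d_c$, the set $\{k>0:m(k)\le0\}$ is an interval, and $m<0$ in its interior.

Put $n=\alpha_2/\alpha_1$. At $d=d_c$ write $K(k_c)=g\theta$ and $\bt=1-\theta$. The equations $m'(k_c)=m(k_c)=0$ give $A(k_c)=gn\theta\bt$ and
\begin{equation}\label{theta}
\theta+n\theta\bt=\frac hg,\qquad\text{so that}\qquad
\theta=\frac{1+n-\Delta}{2n},\quad \Delta:=\sqrt{(1+n)^2-4nh/g}.
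\end{equation}
Thus $k_c^{\alpha_1}=\Gamma gn\theta\bt$ and $d_c=\Gamma\eps\bt/(\theta k_c^{\alpha_2})$.

Let $M(\xi)$ be the symbol $m$ at $d=d_c$, as a function of $\xi=|k|/k_c$. With $\sigma=\alpha_1\log\xi$,
\begin{equation}\label{M}
M=g\big[n\theta\bt(e^\sigma-1)+T-\theta\big]=(h-g\theta)e^\sigma-h+gT,
\qquad T:=\frac{\theta}{\theta+\bt e^{n\sigma}} .
\end{equation}
We have $m\ge M\ge0$ for $d\le d_c$, and $M(0)=g-h$. The only zero of $M$ is $\xi=1$.

\begin{proposition}[Monotonicity]\label{pr:mon}
Fix $h$ and $g$.
\begin{enumerate}
\item[(i)] For each $\xi\ne0,1$, $M(\xi)$ is strictly increasing in $\alpha_2$.
\item[(ii)] $M$ is strictly increasing on $\xi>1$. If $\alpha_1\ge\alpha_2$, it is strictly decreasing on $0<\xi<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{theta}, $\Delta=1+n(1-2\theta)$ and $\partial_n\theta=-\theta\bt/\Delta$. Regarding $M$ as a function of $(\sigma,n)$, we find
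\begin{equation}\label{der}
\partial_\sigma M=gn\big[\theta\bt e^\sigma-T(1-T)\big],\qquad
\partial_nM=\frac g\Delta\big[\theta\bt e^\sigma-(1+\Delta\sigma)T(1-T)\big].
\end{equation}
The $\sigma$-derivative of $\log(T(1-T))$ is $n(2T-1)$. It is decreasing, and equals $1-\Delta$ at $\sigma=0$. By concavity,
\[
T(1-T)\le\theta\bt e^{(1-\Delta)\sigma}.
\]
Together with $1+\Delta\sigma<e^{\Delta\sigma}$, this proves (i). It also gives $\partial_\sigma M>0$ for $\sigma>0$. If $n\le1$, then $n(2T-1)<1$, so $T(1-T)>\theta\bt e^\sigma$ for $\sigma<0$. This completes (ii).
\end{proof}

\subsection{Lower bounds}

Define
\[
\rho(\xi)=\frac{1-\xi^2}{1+\xi^2},\qquad \omega=\inf_{\xi\ne1}\frac{M(\xi)}{\rho(\xi)^2}.
\]
Since $\partial_\sigma^2M=gn\theta\bt\Delta>0$ at $\xi=1$, and $M\to\infty$ at infinity, $\omega$ is positive.

\begin{proposition}[Coercivity]\label{pr:coer}
\leavevmode
\begin{enumerate}
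\item[(i)] If $1\le\alpha_1,\alpha_2\le2$, then $\omega\ge3\chi/8$.
\item[(ii)] For all orders, all $d\le d_c$ and all $k$, $\ (K(k)-g\theta)^2\le\dfrac{g^2}{g-h}\,m(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Proposition~\ref{pr:mon}(i) we may take $\alpha_2=1$, so that $n=1/\alpha_1\le1$. For $0\le s\le1$ let $\phi_s=(\xi-1)^2/(1-s+s\xi)$. The inequalities $(1+\xi)^2\le\frac32(1+\xi^2)^2$ and $\xi(1+\xi)^2\le(1+\xi^2)^2$ give
\[
\phi_s\ge\frac{2}{3-s}\,\rho^2\ge\frac{1+s}{2}\,\rho^2 .
\]
By Taylor's formula and Jensen's inequality,
\[
\xi\log\xi-\xi+1=\int_0^1(1-s)\phi_s\,ds\ge\tfrac12\phi_{1/3}\ge\tfrac38\rho^2 .
\]
Using $\xi^{\alpha_1}\ge\xi+(\alpha_1-1)\xi\log\xi$ in \eqref{M}, we obtain
\begin{align*}
\frac{M}{g\theta\bt}&=n(\xi^{\alpha_1}-1)-(\xi-1)+\bt\phi_{\bt}\\
&\ge(1-n)(\xi\log\xi-\xi+1)+\bt\phi_{\bt}\ \ge\ \tfrac38(1-n+\bt+\bt^2)\rho^2 .
\end{align*}
On the other hand, \eqref{theta} gives
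\[
\frac{\chi}{g\theta\bt}=(1+n\bt)(1-n+n\bt)=1-n+n(2-n)\bt+n^2\bt^2\le1-n+\bt+\bt^2 .
\]

(ii) First let $d=d_c$, so that $K=gT$. Put $\alpha=1/n$ and $Z=\theta(1-T)/(\bt T)$. Then
\[
M/g=\Phi(T):=T-\theta+n\theta\bt(Z^{\alpha}-1),
\]
and the claim is $\Phi(T)\ge(1-h/g)(T-\theta)^2$. If $\alpha\ge1$, Bernoulli's inequality $n(Z^\alpha-1)\ge Z-1$ gives $\Phi\ge(T-\theta)^2/T$, which suffices. If $\alpha<1$, then
\[
\frac{d^3Z^\alpha}{dT^3}=-\alpha Z^\alpha\,\frac{3(1-2T+\alpha)^2+1-\alpha^2}{2T^3(1-T)^3}<0 .
\]
Since $\Phi(\theta)=\Phi'(\theta)=0$, the quotient
\[
\frac{\Phi(T)}{(T-\theta)^2}=\int_0^1(1-s)\,\Phi''(\theta+s(T-\theta))\,ds
\]
decreases in $T$. It is therefore at least $\Phi(1)/\bt^2\ge1-h/g$.

Now let $d<d_c$ and fix $k$. The values $K$ satisfying $(g-h)(K-g\theta)^2\le g^2(A(k)-h+K)$ form an interval. This interval contains $g$ and the value of $K(k)$ at $d=d_c$, and $K(k)$ lies between the two.
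\end{proof}

\section{Global nonlinear analysis}\label{s:glob}

\subsection{A nonresonance inequality}

We also write $\rho$ for the multiplier $\rho(|k|/k_c)$, which annihilates the critical modes.

\begin{proposition}[Cubic inequality]\label{pr:cubic}
Every smooth periodic $w$, of any period, satisfies
\begin{equation}\label{cubic}
|\av{w^3}|\le6\,\|w^2\|\,\|\rho w\| .
\end{equation}
\end{proposition}

\begin{proof}
Rescale $x$ so that $k_c=1$. Let $P=2(1-\partial_x^2)^{-1}w$ and $R=P'$. Then $R'=P-2w$ and $\rho w=P-w$. Direct differentiation gives
\[
w^3=(P-w)\,G-\big(P^2R+\tfrac23R^3\big)',\qquad G:=P^2-Pw-w^2+4R^2 .
\]
Hence $\av{w^3}=\av{\rho w,G}$, and it remains to show that $\av{G^2}\le36\av{w^4}$. A second differentiation gives
\begin{multline*}
36w^4-G^2+\big(21P^3R+24PR^3\big)'\\
=8R^4+(127P^2-136Pw+8w^2)R^2+35w^4-P(2w-P)(20P^2+w^2).
\end{multline*}
We show that the right-hand side is nonnegative for all real $P,R,w$. By homogeneity and continuity we may take $w=1$. It then reads $8R^4+p_1R^2+p_0$, with
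\[
p_1=127P^2-136P+8,\qquad p_0=35-P(2-P)(20P^2+1).
\]
Since $P^3(2-P)\le27/16$ and $P(2-P)\le1$, we have $p_0\ge1/4$. So it is enough to check that $p_1^2\le32p_0$ wherever $p_1<0$, and $p_1<0$ forces $0<P<1.01$. On this interval $p_0$ decreases, and $p_1$ has its minimum at $P=68/127$. This gives the following bounds.
\[
\begin{array}{c|ccc}
P\in&[0,2/3]&[2/3,4/5]&[4/5,1.01]\\\hline
p_1\ge&-28.5&-26.3&-20\\
p_0\ge&26&21.7&13
\end{array}
\]
We conclude because $28.5^2<832$, $26.3^2<694.4$ and $20^2<416$.
\end{proof}

\subsection{The Lyapunov functional}

Define
\[
\kappa=h+\frac{b^2}{3}+\frac32\mu gW,\qquad
\eps_0=\min\Big\{g,\ \frac{2\kappa}{2-\mu W}\Big\},\qquad r=\frac{\eps}{\eps_0}-1,
\]
omitting the second entry of the minimum if $\mu W\ge2$. For $\beta=0$ we have $\kappa=1$ and $\eps_0=\min(1,\gamma)$.

We start from a functional of the type used in \cite{BM,CJM}. Regard $w_t$ and $z_t$ as functions of $(w,z)$ through \eqref{wz}, and let
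\begin{gather*}
H=\tfrac12\av{(A-h)w,w}+\av{z,w}-\tfrac1{2c}\av{Bz,z}+\av{\tfrac b3w^3-\tfrac\mu2w^2z+\tfrac14w^4},\\
V=\begin{cases}H+\frac1{cg}\|z_t\|^2&\text{if }\eps_0=g,\\[2pt]
H+\frac1{2\kappa}\big(\|w_t\|^2+\frac1c\|z_t\|^2\big)&\text{otherwise.}\end{cases}
\end{gather*}
For $\beta\neq0$ the system is not skew-gradient, and the derivative of $V$ contains a term of no definite sign.

\begin{proposition}[Dissipation up to a defect]\label{pr:V}
Whenever \eqref{box} holds, and for all $t>0$ if $\beta=0$,
\begin{equation}\label{Vdot}
\dot V\le-\frac rc\|z_t\|^2-\frac\mu2\av{w^2,z_t}.
\end{equation}
\end{proposition}

\begin{proof}
From \eqref{wz},
\begin{gather*}
\dot H=-\|w_t\|^2+\tfrac1c\|z_t\|^2-\tfrac\mu2\av{w^2,z_t},\\
w_{tt}=(h-A-2bw-3w^2+\mu z)w_t-(1-\mu w)z_t,\qquad z_{tt}=cw_t-Bz_t .
\end{gather*}
In the first case, $B\ge\eps$ gives
\[
\frac{d}{dt}\frac{\|z_t\|^2}{cg}\le\frac2g\av{w_t,z_t}-\frac2{g^2}\|z_t\|^2\le\|w_t\|^2-\frac1{g^2}\|z_t\|^2 .
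\]
In the second case we use \eqref{box}, $-2bw-3w^2\le b^2/3$ and $2|w_tz_t|\le gw_t^2+z_t^2/g$ to get
\[
\frac{d}{dt}\,\frac{\|w_t\|^2+\frac1c\|z_t\|^2}{2\kappa}\le\|w_t\|^2-\frac{2-\mu W}{2\kappa g}\|z_t\|^2 .
\]
In both cases, after adding $\dot H$, the coefficient of $\|z_t\|^2$ is $1/c-1/(g\eps_0)=-r/c$.
\end{proof}

To absorb the defect we add an indefinite quadratic form to $V$, in the spirit of Popov's multiplier method \cite{P}.

\begin{proposition}[Criterion for global stability]\label{pr:crit}
Let $d\le d_c$ and $\eps>\eps_0$. Suppose that all smooth $\ell$-periodic $w$ satisfy
\begin{equation}\label{Sigma}
|\av{w^2,Qw}|\le\Sigma\,\|w^2\|\av{mw,w}^{1/2},\qquad\text{where}\quad
\Sigma^2+\mu^2g\,\frac{2r+1}{r^2}<4 .
\end{equation}
Then $E^*$ is globally asymptotically stable among continuous $\ell$-periodic functions, in the supremum norm.
\end{proposition}

\begin{proof}
Let $I=\frac12(\|w\|^2-\|z\|^2/c)$. Substituting $z=Kw-B^{-1}z_t$ in its derivative, we find
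\[
\dot I=-\av{mw,w}-\av{w^2,Qw}-\|w^2\|^2+\tfrac1c\av{B^{-1}z_t,z_t}-\mu\av{w^2,B^{-1}z_t}.
\]
Put $X=\|w^2\|$ and $Y=\|z_t\|/\eps$. By \eqref{Sigma}, Young's inequality and \eqref{Vdot}, once \eqref{box} holds,
\[
\dot I\le-\Big(1-\frac{\Sigma^2}4\Big)X^2+\mu XY+\frac{Y^2}{g},\qquad
\frac{\dot V}{\eps}\le\frac\mu2XY-\frac rgY^2 .
\]
Hence $\mathcal F=I+(2+2/r)V/\eps$ satisfies
\[
\dot{\mathcal F}\le-\Big(1-\frac{\Sigma^2}4\Big)X^2+\mu\,\frac{2r+1}{r}XY-\frac{2r+1}{g}Y^2 .
\]
By \eqref{Sigma} this quadratic form is negative definite. Since $\mathcal F$ is bounded along the orbit, $\int^\infty\av{w^4}\,dt<\infty$. Proposition~\ref{pr:abs} makes $w$ uniformly Lipschitz in $(x,t)$ for $t\ge1$, so $\|w\|_\infty\to0$. The second equation of \eqref{wz} then gives $\|z\|_\infty\to0$.

For small data, \eqref{box} holds from the start and $\mathcal F(1)$ is small. Since $\mathcal F(t)\to0$, we get $\int_1^\infty\av{w^4}\,dt\le C\mathcal F(1)$. The same Lipschitz bound shows that $w$, and then $z$, remain uniformly small. This proves stability.
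\end{proof}

\subsection{The nonlinear threshold}

We call $d_c$ \emph{exact} if $E^*$ is globally asymptotically stable for every $0<d\le d_c$ and every period $\ell$.

\begin{theorem}[Exactness of the Turing threshold]\label{th:main}
In the monostable regime, let $\eps>\eps_0$ and
\begin{equation}\label{C}
\left(\frac{6\,|3u^*-\beta\gamma\theta|}{\sqrt\omega}+\frac{\beta\gamma}{\sqrt{g-h}}\right)^2+\mu^2g\,\frac{2r+1}{r^2}<4 .
\end{equation}
Then $d_c$ is exact, for every $\Gamma>0$. If $1\le\alpha_1,\alpha_2\le2$, it suffices that \eqref{C} hold with $3\chi/8$ in place of $\omega$.
\end{theorem}

\begin{proof}
Since $\mu g=\beta\gamma$, we have $Q=(3u^*-\beta\gamma\theta)-\mu(K-g\theta)$. For $d\le d_c$, Proposition~\ref{pr:cubic} and the bound $m\ge\omega\rho^2$ give
\begin{equation}\label{cub2}
|\av{w^3}|\le\frac6{\sqrt\omega}\,\|w^2\|\av{mw,w}^{1/2}.
\end{equation}
Proposition~\ref{pr:coer}(ii) gives
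\[
|\av{w^2,(K-g\theta)w}|\le\frac{g}{\sqrt{g-h}}\,\|w^2\|\av{mw,w}^{1/2}.
\]
So \eqref{Sigma} holds for every period, with $\Sigma$ equal to the bracket in \eqref{C}. The last assertion follows from Proposition~\ref{pr:coer}(i).
\end{proof}

\begin{remark}[Range of validity]
When $a=\beta=0$ we have $u^*=0$ and $\eps_0=h=1$. The hypotheses therefore hold on an open neighborhood of the whole symmetric monostable regime. As an example with $\beta\ne0$, take $a=0$, $\gamma=2$ and $\eps\ge4$. Then $u^*=0$, $h=1$, $g=2$, $\chi=1/2$, $\gamma\theta\le1$ and $r\ge1$. For all orders in $[1,2]$ the left-hand side of \eqref{C} is at most $262\beta^2$, so $d_c$ is exact for $\beta\le0.12$.
\end{remark}

The converse needs no smallness. Degree arguments for Turing systems, as in \cite{NT}, usually assume an odd number of unstable modes and no neutral one. Periodicity allows us to drop both assumptions.

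\begin{theorem}[Patterns above the threshold]\label{th:exist}
In the monostable regime, suppose that $m(k)<0$ for some $k\in(2\pi/\ell)\mathbb Z$. Then \eqref{sys} has a nonconstant $\ell$-periodic steady state. In particular, one of period $2\pi/k_c$ exists for every $d>d_c$.
\end{theorem}

\begin{proof}
Let $k_0$ be the largest such $k$. Then $m(2k_0)\ge0$, so $m(jk_0)>0$ for $j\ge3$ by Section~\ref{s:lin}. Let $\mathcal X$ be the space of even continuous functions of period $2\pi/k_0$. Write $\mathcal X=\mathcal X_+\oplus\mathcal X_-$, where $w(x+\pi/k_0)=\pm w(x)$ on $\mathcal X_\pm$, and let $\Pi_\pm$ be the projections. The map
\[
F(w)=(1+A)^{-1}\big(mw+N(w)\big)
\]
is a compact perturbation of the identity and preserves $\mathcal X_+$.

For $0\le\lambda\le1$, a zero of $(1-\lambda)w+\lambda F(w)$ is smooth and solves
\[
Aw+(1-\lambda)w=\lambda\big(hw-Kw-N(w)\big).
\]
At a maximum of $|w|$ this gives $(1-\lambda)\|w\|_\infty\le\lambda\varphi(\|w\|_\infty)$, so $\|w\|_\infty<W$ by \eqref{phi}. Suppose that $0$ is the only zero of $F$. Its Leray--Schauder index is then $1$, both in $\mathcal X$ and in $\mathcal X_+$.

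Writing $w_\pm=\Pi_\pm w$, consider the homotopy
\[
F_\lambda(w)=\Pi_+F(w_++\lambda w_-)+(1+A)^{-1}\big(mw_-+\lambda\Pi_-N(w)\big),\qquad F_1=F .
\]
On $\mathcal X_-$ the operator $(1+A)^{-1}m$ is invertible and has exactly one negative eigenvalue, which is simple. Since $\Pi_-N(w_+)=0$, we have $\|\Pi_-N(w)\|_\infty\le C\|w\|_\infty\|w_-\|_\infty$ for small $w$. A small zero of $F_\lambda$ therefore has $w_-=0$. Then $F(w_+)=0$, so $w=0$, and the homotopy is admissible on a small ball. The product formula for $F_0$ now gives index $-1$ in $\mathcal X$, a contradiction.

Thus \eqref{stat} has a nonzero solution. It is nonconstant because $E^*$ is the only constant equilibrium.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem~\ref{th:main}, periodic patterns exist if and only if $d>d_c$. The fact that the threshold depends on the orders only through their ratio \cite[Remark 1]{RGSS} then holds for the full nonlinear problem.
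\end{remark}

\section{Effects of anomalous diffusion on the onset of patterns}\label{s:eff}

We first write the Landau coefficient of \cite{RGSS}, up to a positive factor, in our notation. At $d=d_c$ let $m_j=M(j)$ and $q_j=Q(jk_c)$. Constant solutions of \eqref{stat} satisfy $w(m_0+q_0w+w^2)=0$, so uniqueness of $E^*$ means that
\begin{equation}\label{uniq}
q_0^2<4m_0 .
\end{equation}
Among even functions of period $2\pi/k_c$, the kernel of $m$ at $d_c$ is simple, and $\partial_dm(k_c)<0$. By \cite{CR}, a branch of steady states bifurcates. Expanding \eqref{stat} in the amplitude $\zeta$ gives
\[
w=2\zeta\cos k_cx-2q_1\zeta^2\Big(\frac1{m_0}+\frac{\cos2k_cx}{m_2}\Big)+o(\zeta^2),
\]
together with $m(k_c)+L\zeta^2=o(\zeta^2)$, where
\begin{equation}\label{L}
L=3-\frac{2q_1(q_1+q_0)}{m_0}-\frac{q_1(q_1+q_2)}{m_2}.
\end{equation}
The bifurcation is supercritical if $L>0$ and subcritical if $L<0$.

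\subsection{Case $\beta=0$}

\paragraph{Limits of exactness.}
Here $L=3(1-2u^{*2}S_L)$, with $S_L$ as below. Its global counterpart $S$ is modeled on the optimal constant of \cite{IZ}:
\[
S_L=\frac6{m_0}+\frac3{m_2},\qquad S=\sup\frac{\av{w^3}^2}{\av{Mw,w}\av{w^4}} .
\]
The supremum runs over smooth periodic $w$, of all periods, with $\av{Mw,w}>0$. Both $gS_L$ and $gS$ depend only on $h/g$, $\alpha_1$ and $\alpha_2$.

\begin{theorem}[Exactness versus coexistence]\label{th:S}
Let $\beta=0$ and $\eps>\min(1,\gamma)$.
\begin{enumerate}
\item[(i)] If $u^{*2}S<4/9$, then $d_c$ is exact.
\item[(ii)] If $u^{*2}S>1/2$, then $d_c$ is not exact. More precisely, for some period and all $d<d_c$ close to $d_c$, a compact Lyapunov stable set of nonconstant steady states coexists with $E^*$.
\item[(iii)] We have $1/\chi<S_L\le S\le36/\omega$.
\end{enumerate}
In particular, for all orders in $[1,2]$, $d_c$ is exact if $u^{*2}<\chi/216$ and is not exact if $u^{*2}\ge\chi/2$.
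\end{theorem}

\begin{proof}
(i) Apply Proposition~\ref{pr:crit} with $\mu=0$ and $\Sigma^2=9u^{*2}S$.

(ii) Let $\mathcal E(w)=\frac12\av{mw,w}+u^*\av{w^3}+\frac14\av{w^4}$. By hypothesis there is a periodic $w$ for which, at $d=d_c$, the quadratic polynomial $s^{-2}\mathcal E(sw)$ has positive discriminant. For that period, $e:=\inf\mathcal E<0$ whenever $d$ is close to $d_c$.

The direct method gives minimizers in $H^{\alpha_1/2}\cap L^4$. They solve \eqref{stat}, and they are nonconstant since $e<0$. Testing \eqref{stat} with truncations of $|w|^{p-2}w$, on which $A$ contributes a nonnegative term, gives inductively
\[
\av{|w|^{p+2}}\le|b|\av{|w|^{p+1}}+(h+g)\av{|w|^p},\qquad p=2,3,\dots
\]
Hence $|w|\le W$. By bootstrapping, the set $\mathcal G$ of pairs $(w,Kw)$ with $w$ a minimizer is compact in every $H^j$.

Completing the square gives $H=\mathcal E(w)-\frac1{2c}\av{B^{-1}z_t,z_t}$, and therefore
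\[
V\ge\mathcal E(w)+\frac1{2c}\Big(\frac1{\eps_0}-\frac1\eps\Big)\|z_t\|^2 .
\]
So $V\ge e$, with equality exactly on $\mathcal G$. For data close to $\mathcal G$, the value of $V$ at $t=1$ is close to $e$, and it remains so by \eqref{Vdot}. For $t\ge1$ these orbits lie in a fixed compact subset of $H^2\times H^2$, on which $V$ is continuous. They therefore stay close to $\mathcal G$.

(iii) The upper bound is \eqref{cub2}. Since $m_2<(2^{\alpha_1}-1)A(k_c)<3h$, we have $S_L>1/m_0+1/h=1/\chi$. Finally, rescale so that $k_c=1$ and take $w=\cos x+\eta M^{-1}(\cos^2x)$. As $\eta\to0$, the quotient defining $S$ tends to $24\av{\cos^2x,M^{-1}\cos^2x}=S_L$.

The last assertion follows from (i)--(iii) and $\omega\ge3\chi/8$.
\end{proof}

\begin{remark}
The stability proof in (ii) uses only $\inf\mathcal E<0$, which also holds when an admissible mode is unstable. For $\beta=0$ and $\eps>\min(1,\gamma)$, the patterns in Theorem~\ref{th:exist} can thus be chosen to form a stable set.
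\end{remark}

\paragraph{Dependence on the orders.}
Larger values of $S_L$ enlarge the subcritical region $u^{*2}S_L>1/2$. Larger values of $S$ enlarge the coexistence region $u^{*2}S>1/2$.

\begin{theorem}[Superdiffusion and subcriticality]\label{th:orders}
Let $\beta=0$ and fix $h,g$.
\begin{enumerate}
\item[(i)] Lowering $\alpha_2$ strictly increases $S_L$ and does not decrease $S$.
\item[(ii)] Multiplying both orders by $s<1$ strictly increases $S_L$, and $S_L\to\infty$ as $s\to0$. If $\alpha_1\ge\alpha_2$, it does not decrease $S$.
\item[(iii)] The derivative $-\partial S_L/\partial\alpha_1$ has the sign of
\[
D=\alpha_1\Delta\log2-1+\frac{2^{\alpha_2-\alpha_1}}{(\theta+\bt\,2^{\alpha_2})^2}.
\]
In particular, it is negative for $\alpha_1=\alpha_2=2$ and $h/g=0.99$.
\item[(iv)] If $\alpha_2<1$ and $\alpha_2\le\alpha_1$, then $S>S_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{pr:mon}(i). In (ii) the new symbol is $M(\xi^s)$. As $\xi^s$ lies between $1$ and $\xi$, Proposition~\ref{pr:mon}(ii) applies. Moreover $M(2^s)\to0$ as $s\to0$.

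For (iii), \eqref{der} gives
\[
\alpha_1\partial_{\alpha_1}M=\sigma\partial_\sigma M-n\partial_nM
=\frac{gn}{\Delta}\big[(\Delta\sigma-1)\theta\bt e^\sigma+T(1-T)\big].
\]
At $\xi=2$ the bracket equals $\theta\bt\,2^{\alpha_1}D$. In the example, $\theta=0.9$ and $\Delta=0.2$, so $D=0.4\log2-1+1/1.69<0$.

For (iv), rescale so that $k_c=1$, and let $1/\delta$ be a large integer. Put
\[
w_1=2\cos(\delta x)\cos x,\qquad w_2=M^{-1}(w_1^2),\qquad w=w_1+\sqrt\delta\,w_2 .
\]
Since $w_1^2=(1+\cos2\delta x)(1+\cos2x)$,
\[
I_\delta:=\av{w_1^2,w_2}=\frac1{m_0}+\frac1{2M(2\delta)}+\frac3{4m_2}+O(\delta).
\]
The frequencies of $w_1$ are near odd integers and those of $w_2$ are near even integers. Terms of odd degree in $w_1$ thus have zero mean, and
\[
\av{w^3}=3\sqrt\delta\,I_\delta+O(\delta^{3/2}),\quad
\av{Mw,w}=\delta I_\delta+O(\delta^2),\quad
\av{w^4}=\tfrac94+O(\delta).
\]
It follows that
\[
S\ge4I_\delta+O(\delta)=S_L+\frac2{M(2\delta)}-\frac2{m_0}+O(\delta).
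\]
As $\xi\to0$, \eqref{M} gives $m_0-M(\xi)=g\bt(\xi^{\alpha_2}/\theta-n\theta\xi^{\alpha_1})+o(\xi^{\alpha_2})$. For $n\le1$ this is at least a positive multiple of $\xi^{\alpha_2}$. Since $\alpha_2<1$, the gain exceeds the error $O(\delta)$.
\end{proof}

\paragraph{Interpretation of the results.}
Parts (i) and (ii) prove the trend reported in \cite{RGSS} for the inhibitor and for equal orders, and extend it to finite amplitudes. If $0<u^{*2}<\chi/216$ and $\eps>\min(1,\gamma)$, then $d_c$ is exact for every common order in $[1,2]$ and is not exact for a small common order, although its value is the same.

The effects in (iii) and (iv) are realized by admissible kinetics. Fix $h/g\in(0,1)$ and $\eps>1$. For $0<u^{*2}<1/3$ set $h=1-3u^{*2}$, $\gamma=g$ and $a=u^{*3}+(\gamma-1)u^*$. Then $u^{*2}/g$ takes every positive value, and $L>0$ implies $12u^{*2}<m_0$, hence \eqref{uniq}. By (iii) we can choose $u^*$ so that the bifurcation is subcritical for classical diffusion and supercritical for a slightly superdiffusive activator. By (iv) we can arrange that $u^{*2}S_L<1/2<u^{*2}S$. Stable patterns then exist below $d_c$ although the bifurcation is supercritical.

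\subsection{Case $\beta\ne0$}

The product $q_1(q_1+q_2)$ in \eqref{L} can now be negative. The trend can then be reversed even for equal orders.

\begin{proposition}[Reversal for equal orders]\label{pr:beta}
There are monostable parameters with $0<\beta<1$ for which the bifurcation is subcritical at $\alpha_1=\alpha_2=2$ and supercritical at $\alpha_1=\alpha_2=\log_23$.
\end{proposition}

\begin{proof}
Let $\nu=1.59$, let $\eta>0$ be small, and put $\lambda=\nu(1-3\eta/2)/3$. Define $u^*>0$, $\beta$ and $\gamma$ by
\[
u^{*2}=\frac{1+\lambda}{3+\lambda+\nu(1-\eta^2)/\lambda^2},\qquad
\beta=\frac{\lambda}{(1+\lambda)u^*},\qquad
\gamma=\frac{(1+\lambda)\nu u^{*2}}{\lambda^2}.
\]
Set $v^*=(1+\lambda)u^*(1-u^{*2})$ and $a=\gamma u^*-v^*$, and take any $\eps>h$. Then $(u^*,v^*)$ is an equilibrium, and substitution gives
\[
\mu u^*=\lambda,\qquad \mu^2g=\nu,\qquad h=g(1-\eta^2),\qquad b=\mu g(1-3\eta/2).
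\]
As $\eta\to0$, $\beta^2\to1-(1+\nu/3)^{-3}<1$.

For equal orders, \eqref{theta} gives $\bt=\eta$. With $J=2^{\alpha_1}-1$ we obtain
\begin{gather*}
m_0=g\eta^2,\qquad m_2=g\eta^2\big(J^2+O(\eta)\big),\\
q_0=-\tfrac32\mu g\eta,\qquad q_1=-\tfrac12\mu g\eta,\qquad q_2=\mu g\eta\big(J-\tfrac12+O(\eta)\big).
\end{gather*}
Condition \eqref{uniq} holds because $9\nu/4<4$. By \eqref{L},
\[
L=3-2\nu+\nu\,\frac{J-1}{2J^2}+O(\eta).
\]
The limit as $\eta\to0$ is $-1/300$ for $J=3$ and $3/160$ for $J=2$.
\end{proof}

\section{Conclusions}\label{s:con}

Under the explicit hypotheses of Theorem~\ref{th:main}, the linear threshold of the fractional FHN system separates global convergence from the existence of periodic patterns. Some restriction on the quadratic terms is necessary, and for $\beta=0$ ours has the correct order, uniformly for diffusion orders in $[1,2]$. For these kinetics, superdiffusion of the inhibitor always promotes subcriticality, while superdiffusion of the activator can suppress it.

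Several questions remain open. The constant in \eqref{cubic} has not been optimized, and Theorem~\ref{th:S} leaves the range $4/9\le u^{*2}S\le1/2$ undecided. We do not know whether $S=S_L$ for orders in $(1,2]$. When $k_c$ is not compatible with the period, we have not treated the interval between $d_c$ and the first discrete instability. Finally, for $\beta\ne0$ we have not determined the stability of the patterns of Theorem~\ref{th:exist}.

\end{document}
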